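# Non-Hermitean Wishart random matrices: Universality of the microscopic Dirac spectrum at nonzero chemical potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Dirac spectrum of quantum chromodynamics at nonzero chemical potential is modelled by the non-Hermitean Wishart matrix $(W+\mu B)(W-\mu B)^*$. Its statistics near the origin are known when $W$ and $B$ are both Gaussian, and have long been expected not to depend on this choice. We prove this at weak non-Hermiticity, for real and complex matrices of any fixed index. The matrix $B$ may be any bounded deterministic matrix with a nonvanishing mean square singular value. The matrix $W$ may have independent identically distributed entries of finite variance, or an invariant law with a convex polynomial potential. For invariant laws we obtain all correlation functions with any number of dynamical quarks, when the weight is complex. In particular, the models of Stephanov and Osborn have the same microscopic limit.

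## 1. Introduction

### 1.1. Chiral random matrices at nonzero chemical potential: A brief overview

Kanzieper and Singh (2010) proposed the product $XY^*$ of two independent Gaussian $n\times m$ matrices as a reference model for empirical cross-covariances. For complex entries and fixed $\nu=m-n\ge0$, they found the mean density near the origin to be

$$\frac1{2\pi}\,I_\nu(|w|)\,K_\nu(|w|). \tag{1.1}$$

They also noticed that their ensemble belongs to a family used in quantum chromodynamics (QCD). There, the Dirac operator with chemical potential $\mu$ and topological index $\nu$ is replaced by

$$D(\mu)=\begin{pmatrix}0&W+\mu B\\-W^*+\mu B^*&0\end{pmatrix}, \tag{1.2}$$

where $W$ and $B$ are $n\times m$ matrices. The two problems are linked by

$$\det(D(\mu)+z)=z^\nu\det(\mathcal W(\mu)+z^2),\qquad \mathcal W(\mu)=(W+\mu B)(W-\mu B)^*. \tag{1.3}$$

Thus $\mathcal W(\mu)$ is the cross-covariance matrix of two systems that share the signal $W$ and differ by $2\mu B$.

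Such a model can describe a gauge theory only if its predictions are independent of the law of $W$ and of the form of $B$. At $\mu=0$, where the model is due to Shuryak and Verbaarschot (1993), this is well understood. The smallest singular values follow the Bessel process both for invariant ensembles (Akemann, Damgaard, Magnea and Nishigaki 1997; Kuijlaars and Vanlessen 2003; Rider and Waters 2019) and for independent entries (Tao and Vu 2010).

At $\mu\ne0$ two models are in use. Stephanov (1996) took $W$ Gaussian and $B$ equal to the identity. His model has no known joint eigenvalue density, and its quenched spectral density was obtained by replicas (Splittorff and Verbaarschot 2004). Osborn (2004) took $B$ to be a second Gaussian matrix, which makes the model solvable. His solution reproduces the replica result and extends to dynamical quarks (Akemann, Osborn, Splittorff and Verbaarschot 2005). It underlies the explanation of the chiral condensate by an oscillating complex density (Osborn, Splittorff and Verbaarschot 2005). The real version was solved by Akemann, Phillips and Sommers (2010) and by Akemann, Kanazawa, Phillips and Wettig (2011).

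The universality of these formulae is a working hypothesis of the subject; see the review by Akemann (2007) and the field-theoretic argument of Basile and Akemann (2007). We know of no proof, even for Stephanov's model. The closest theorems concern other points of the spectrum. Akemann, Cikovic and Venker (2018) and Osman (2023) treat weak non-Hermiticity in the bulk of non-chiral ensembles. Kopel, O'Rourke and Vu (2020) treat products of independent matrices away from the origin, under four matching moments.

### 1.2. Weakly non-Hermitean Wishart random matrices

#### 1.2.1. Motivation and definitions

Fix $\nu\ge0$ and put $m=n+\nu$. All matrices have entries in $\mathbb F=\mathbb R$ ($\beta=1$) or $\mathbb F=\mathbb C$ ($\beta=2$). A standard Gaussian variable has $\mathbb E|g|^2=1$.

The entries of $W$ are of order one. The matrix $B=B_n$ is deterministic and satisfies

$$\sup_n\|B\|<\infty,\qquad \frac1n\operatorname{tr}BB^*\to1. \tag{1.4}$$

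With $\mu\in\mathbb R$ fixed, this is the weak non-Hermiticity limit of Fyodorov, Khoruzhenko and Sommers (1997), known in QCD as the $\varepsilon$-regime. Stephanov's choice is the rectangular identity. In Osborn's model $\sqrt n\,B$ is an independent standard Gaussian matrix.

We consider two types of $W$.

* **Type I.** The entries are independent copies of a variable $\chi$ with $\mathbb E\chi=0$ and $\mathbb E|\chi|^2=1$. For $\beta=2$ we also require $\mathbb E\chi^2=0$.
* **Type II.** The density of $W$ is proportional to $\exp[-\frac{\beta n}{2}\operatorname{tr}Q(WW^*/n)]$, where $Q$ is a real polynomial and $x\mapsto Q(x^2)$ is uniformly convex.

Let $\xi_1\le\dots\le\xi_n$ be the singular values of $\sqrt n\,W$. For type II and an integer $p\ge0$, let $\mathbb P_p$ be the law of $W$ reweighted by $\det(WW^*)^p$. Under $\mathbb P_p$ the variables $z_k=\xi_k^2$ have density proportional to

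$$\prod_{k<l}|z_k-z_l|^\beta\prod_k z_k^{c-1}\,e^{-\frac{\beta n}2Q(z_k/n^2)},\qquad c=\frac\beta2(a+1),\quad a=\nu+\frac{2p}\beta. \tag{1.5}$$

For $Q(x)=x$, the sequence $(\xi_k)$ converges in finite-dimensional distributions (Ramírez and Rider 2009). We call its limit the *Bessel sequence of index $a$*; it is strictly positive. Rider and Waters (2019) proved that, for every $Q$ as above, $(\xi_k)$ converges to a constant multiple of the same sequence. We rescale the argument of $Q$ so that this constant equals one. In QCD terms, this fixes the chiral condensate.

Our object of study is the random polynomial

$$F_n(\zeta;\mu,\mu')=\frac{\det\big[(W+\mu B)(W^*+\mu'B^*)-\zeta/n\big]}{\det WW^*},\qquad(\zeta,\mu,\mu')\in\mathbb C^3. \tag{1.6}$$

The zeros of $F_n(\,\cdot\,;\mu,-\mu)$ are the eigenvalues of $n\mathcal W(\mu)$.

#### 1.2.2. Main results and discussion

*(i) The limiting determinant.*—Let $Z=\{1-\nu,\dots,0\}$ label the zero modes. Let $g=(g_{kl})$, with $k\ge1$ and $l\in Z\cup\{1,2,\dots\}$, be an array of independent standard Gaussians. Let $\xi$ be an independent positive nondecreasing sequence with $\sum_k\xi_k^{-2}<\infty$, and put $\Xi_{kl}=\xi_k\delta_{kl}$. A subscript $K$ denotes the $K\times(K+\nu)$ block with $k,l\le K$. Define

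$$F^{(K)}[\xi,g](\zeta;\mu,\mu')=\frac{\det\big[(\Xi_K+\mu g_K)(\Xi_K^*+\mu'g_K^*)-\zeta\big]}{\xi_1^2\cdots\xi_K^2}. \tag{1.7}$$

We show in Section 2.1 that $F^{(K)}$ converges in probability, locally uniformly on $\mathbb C^3$, to a random entire function $F[\xi,g]$. When $\xi$ is the Bessel sequence of index $a$, we denote this function by $F^a$. Its law depends only on $\beta$, $\nu$ and $a$.

*(ii) The quenched spectrum.*

**Theorem 1.** *Let $W$ be of type I, or of type II with $p=0$, and let $B$ satisfy Eq. (1.4). Then $W$ has rank $n$ with probability tending to one, and $F_n\to F^\nu$ in distribution for the topology of locally uniform convergence.*

*For each real $\mu$, one has $F^\nu(0;\mu,-\mu)\ne0$ almost surely, and the eigenvalue process of $n\mathcal W(\mu)$ converges in distribution to the zero process of $F^\nu(\,\cdot\,;\mu,-\mu)$. The convergence is joint over any finite set of values of $\mu$.*

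By conditioning, $B$ may also be random and independent of $W$, provided that Eq. (1.4) holds in probability. Osborn's model is therefore a special case, and so is Stephanov's model with $\pm1$ entries.

*(iii) Dynamical quarks.*—In the theory with $p$ quark flavours, every average carries a product of $p$ determinants (1.3). This weight is in general not positive.

**Theorem 2.** *Let $W$ be of type II, with $Q$ normalised for the index $a=\nu+2p/\beta$. Let $B$ satisfy Eq. (1.4), or let $\sqrt n\,B$ be an independent standard Gaussian matrix. Let $\zeta_i$ be the eigenvalues of $n\mathcal W(\mu)$, and let $\zeta_i^\infty$ be the zeros of $F^a(\,\cdot\,;\mu,-\mu)$. For all masses $\hat m_f\in\mathbb C$, all real $\mu_f$, all $k\ge0$ and all $\phi\in C_c(\mathbb C^k)$,*

$$\begin{aligned}&\lim_{n\to\infty}\frac{\mathbb E\Big[\sum^{\ne}\phi(\zeta_{i_1},\dots,\zeta_{i_k})\prod_{f=1}^p\det\big(\mathcal W(\mu_f)+\hat m_f^2/n\big)\Big]}{\mathbb E\det(WW^*)^p}\\&\qquad=\mathbb E\Big[\sum\nolimits^{\ne}\phi(\zeta^\infty_{i_1},\dots,\zeta^\infty_{i_k})\prod_{f=1}^pF^a(-\hat m_f^2;\mu_f,-\mu_f)\Big].\end{aligned} \tag{1.8}$$

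*The sums run over distinct indices, and are read as $1$ when $k=0$.*

The case $k=0$ is the partition function. Wherever its limit is nonzero, the normalised correlation functions converge weakly to limits that depend on neither $Q$ nor $B$. The exact results for the two-matrix model quoted in Section 1.1 thus hold for the whole class, with the sign problem included.

*(iv) The complex Bessel kernel.*

**Corollary.** *For $\beta=2$ and $\mu\neq0$, the limiting process in Theorem 1 is determinantal, with kernel*

$$\mathbb K(\zeta,\zeta')=\frac{\sqrt{\omega(\zeta)\omega(\zeta')}}{2\pi\mu^2}\int_0^1e^{-4\mu^2t}\,J_\nu(2\sqrt{t\zeta})\,\overline{J_\nu(2\sqrt{t\zeta'})}\,dt, \tag{1.9}$$

*where $\omega(\zeta)=K_\nu(|\zeta|/2\mu^2)\exp(\operatorname{Re}\zeta/2\mu^2)$.*

The formula is Osborn's; its universality is new. Put $\zeta=2\mu^2w$ and let $\mu\to\infty$. Weber's integral then turns the density in the $w$-plane into Eq. (1.1).

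*(v) Method.*—We expand $F_n$ in minors and use a symmetry of $W$ to show that only finitely many singular modes matter. No local law and no least singular value estimate for the non-Hermitean operator is needed.

Bordenave, Chafaï and García-Zelada (2022) used orthogonality of minors to control a characteristic polynomial outside the spectrum. Here it is used inside the spectrum, conditionally on the singular values. Section 2.3.1 adapts the idea of Tao and Vu (2010) of studying a corner of the inverse matrix, and extends it to singular vectors.

## 2. Microscopic spectrum at $\beta=1$ and $\beta=2$

We write $|A|$ for the Euclidean or Hilbert–Schmidt norm and $\|A\|$ for the operator norm. Constants $C$ do not depend on $n$.

### 2.1. Reduction to finitely many modes

#### 2.1.1. Expansion in minors

Take a singular value decomposition $\sqrt n\,U^*WV=\Xi$, with rows labelled $1,\dots,n$ and columns labelled $Z\cup\{1,\dots,n\}$. We choose it uniformly at random among all such decompositions, so that it inherits the symmetries of $W$. Let $U_{[K]}$ and $V_{[K]}$ consist of the columns of $U$ and $V$ with labels at most $K$. Put

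$$O=\sqrt n\,U^*BV,\qquad \tau_K=\sum_{k>K}\xi_k^{-2}.$$

Let $\Lambda^jA$ be the matrix of $j\times j$ minors of $A$, and set $\mathcal C_r(A)=\Lambda^{n-r}A/(\xi_1\cdots\xi_n)$. The Cauchy–Binet formula gives

$$F_n=\sum_{r=0}^n(-\zeta)^r\,\big\langle\mathcal C_r(\Xi+\mu O),\,\mathcal C_r(\Xi+\bar\mu'O)\big\rangle. \tag{2.1}$$

The Laplace expansion of the determinant of a sum reads

$$\mathcal C_r(A+\mu T)=\sum_{j\ge0}\mu^j\,\mathcal C_{r+j}(A)\diamond\Lambda^jT, \tag{2.2}$$

$$(\Omega\diamond\Lambda^jT)_{\alpha\alpha'}=\sum_{\gamma\subset\alpha,\ \gamma'\subset\alpha'}\pm\,\Omega_{\alpha\setminus\gamma,\,\alpha'\setminus\gamma'}\,\det T_{\gamma\gamma'}.$$

Here $\gamma$ and $\gamma'$ have $j$ elements, and the signs are the usual ones.

Let $q\ge2$ and $b\ge1$. Call a random matrix $T$ *$(q,b)$-generic* if, for every $j$ and every deterministic array $h$ indexed by pairs of $j$-element sets,

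$$\Big\|\sum_{\gamma,\gamma'}h_{\gamma\gamma'}\det T_{\gamma\gamma'}\Big\|_{L^q}\le b^j\sqrt{j!}\;|h|. \tag{2.3}$$

Submatrices inherit this property. Lemma 1 of Appendix A gives three examples.

Let $\Omega=(\Omega_r)$ be a sequence of arrays of the same shapes as the $\mathcal C_r$. For $R\ge1$ define

$$\mathcal N_R(\Omega)=\sum_{r,j}R^{r+j}\,|\Omega_{r+j}\diamond\Lambda^jT|,\qquad[\Omega]_\lambda^2=\sum_r\lambda^r\,r!\,|\Omega_r|^2.$$

Each entry of $\Omega_{r+j}$ occurs in $\binom{r+j}j\binom{r+j+\nu}j\le4^{r+j}2^\nu$ entries of $\Omega_{r+j}\diamond\Lambda^jT$. Hence, for deterministic $\Omega$ and generic $T$, Minkowski's inequality bounds the $L^q$ norm of $|\Omega_{r+j}\diamond\Lambda^jT|$ by $2^{r+j+\nu/2}b^j\sqrt{j!}\,|\Omega_{r+j}|$. Summing and applying Cauchy–Schwarz, we get

$$\|\mathcal N_R(\Omega)\|_{L^q}\le2^{\nu/2}\sum_s(4Rb)^s\sqrt{s!}\,|\Omega_s|\le2^{(\nu+1)/2}\,[\Omega]_\lambda,\qquad\lambda=32R^2b^2. \tag{2.4}$$

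#### 2.1.2. Removal of the high modes

We say that $W$ satisfies **(H)** if:

* it has rank $n$ with probability tending to one;
* $(\xi_k)$ converges in finite-dimensional distributions to a strictly positive sequence $\xi^\infty$;
* $\lim_{K\to\infty}\limsup_{n\to\infty}\mathbb P(\tau_K>\epsilon)=0$ for every $\epsilon>0$.

These conditions imply $\sum_k(\xi_k^\infty)^{-2}<\infty$ almost surely.

**Proposition 1.** *Assume (H). Suppose that $O=T+\Xi xy^*$, where $x,y\in\mathbb F^m$ and $x_l=0$ for $l\in Z$, and that the following hold.*

*(a) Conditionally on a $\sigma$-field that determines $\xi$, $x$ and $y$, the matrix $T$ is $(2,b)$-generic, with $b$ independent of $n$.*

*(b) In probability,*

$$\delta:=|y^*x|^2+|x|^2\Big(\sum_{l\in Z}|y_l|^2+\sum_{k=1}^n|y_k|^2\xi_k^{-2}\Big)\to0.$$

*(c) For each $K$, $(\xi_1,\dots,\xi_K,T_K)\to(\xi_1^\infty,\dots,\xi_K^\infty,g_K)$ in distribution, with $g$ independent of $\xi^\infty$.*

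*Then $F_n\to F[\xi^\infty,g]$ in distribution.*

*Proof.*—Define the sesquilinear form

$$\mathcal F[\Omega,\tilde\Omega]=\sum_r(-\zeta)^r\Big\langle\sum_j\mu^j\,\Omega_{r+j}\diamond\Lambda^jT,\ \sum_j\bar\mu'^{\,j}\,\tilde\Omega_{r+j}\diamond\Lambda^jT\Big\rangle.$$

For $|\zeta|,|\mu|,|\mu'|\le R$ it obeys

$$|\mathcal F[\Omega,\tilde\Omega]|\le\mathcal N_R(\Omega)\,\mathcal N_R(\tilde\Omega). \tag{2.5}$$

*Step 1.*—From now on, $\Omega_r=\mathcal C_r(\Xi)$. Its nonzero entries are indexed by the $r$-element sets $I\subset\{1,\dots,n\}$. The row set and the column set both equal $\{1,\dots,n\}\setminus I$, and the value is $\xi_I^{-1}=\prod_{k\in I}\xi_k^{-1}$. Thus $|\Omega_r|^2=e_r$, the elementary symmetric polynomial in the variables $\xi_k^{-2}$, and

$$[\Omega]_\lambda^2=\int_0^\infty e^{-t}\prod_k(1+\lambda t\,\xi_k^{-2})\,dt. \tag{2.6}$$

Let $\Omega^K$ retain only the entries with $I\subset\{1,\dots,K\}$. Formulae (2.1) and (2.2), applied to the $K\times(K+\nu)$ block, show that $\mathcal F[\Omega^K,\Omega^K]=F^{(K)}[\xi,T]$.

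Let $K_0\geq0$ be the least index with $\tau_{K_0}\le1/(2\lambda)$. The product in Eq. (2.6) is at most $(1+\lambda t\xi_1^{-2})^{K_0}e^{t/2}$. Dropping its factors with $k>K$ lowers it by a fraction at most $\lambda t\tau_K$. Therefore

$$[\Omega]_\lambda^2\le\Psi,\qquad[\Omega-\Omega^K]_\lambda^2\le\tau_K\Psi,\qquad\Psi=\int_0^\infty(1+\lambda t)(1+\lambda t\xi_1^{-2})^{K_0}e^{-t/2}\,dt. \tag{2.7}$$

Under (H), $\Psi$ is tight for every $\lambda$.

Now apply Eqs. (2.4), (2.5) and (2.7) to finite sections of a fixed infinite sequence $\xi$, with $T$ Gaussian. They show that the functions (1.7) form a Cauchy sequence in probability. This proves the existence of $F[\xi,g]$.

*Step 2.*—Since $\Xi xy^*$ has rank at most one, $\mathcal C_r(\Xi+\mu\,\Xi xy^*)=\Omega_r+\mu\Omega_r'$ for some array $\Omega_r'$. Consider the row of $\Omega_r'$ indexed by the complement of $I$. Its diagonal entry is $\xi_I^{-1}\sum_{k\notin I}x_k\bar y_k$. Its other nonzero entries are $\pm\xi_I^{-1}x_k\bar y_l$, one for each $k\notin I$ and $l\in I\cup Z$. The squared length of this row is at most

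$$\xi_I^{-2}\Big(2|y^*x|^2+3|x|^2\sum_{l\in I\cup Z}|y_l|^2\Big).$$

Also $\sum_I\xi_I^{-2}\sum_{l\in I}|y_l|^2\le e_{r-1}\sum_k|y_k|^2\xi_k^{-2}$. It follows that $|\Omega_r'|^2\le3\delta(e_r+e_{r-1})$, and so

$$[\Omega']_\lambda^2\le3\delta(1+\lambda)\,[\Omega]_{2\lambda}^2\to0$$

in probability.

*Step 3.*—By Eqs. (2.1) and (2.2), $F_n=\mathcal F[\Omega+\mu\Omega',\Omega+\bar\mu'\Omega']$. Apply Eq. (2.4) conditionally. The variable $\mathcal N_R(\Omega)$ is tight, while $\mathcal N_R(\Omega-\Omega^K)$ and $\mathcal N_R(\Omega')$ tend to zero in probability as $n\to\infty$ and then $K\to\infty$.

By Eq. (2.5), the difference $F_n-F^{(K)}[\xi,T]$ tends to zero in the same sense, uniformly on the polydisc of radius $R$. By (c), $F^{(K)}[\xi,T]\to F^{(K)}[\xi^\infty,g]$ in distribution for each $K$. Letting $K\to\infty$ completes the proof. ∎

### 2.2. Invariant ensembles (Type II)

Throughout this subsection we work under $\mathbb P_p$, with $B$ as in Theorem 2.

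#### 2.2.1. Convergence of the determinant

Hypothesis (H) holds, with $\xi^\infty$ the Bessel sequence of index $a$, by the theorem of Rider and Waters and Lemma 2(a) of Appendix B.

The matrices $U$ and $V$ are Haar distributed and independent of each other and of $\xi$. Take $T=O$ and $x=y=0$. By Lemma 1, $T$ is $(q,b_q)$-generic for every $q$, with $b_q$ independent of $n$.

If $B$ is Gaussian, then $T$ is standard Gaussian and condition (c) is immediate. Otherwise write $\sqrt n\,U_{[K]}=G(G^*G/n)^{-1/2}$, with $G$ an $n\times K$ Gaussian matrix. Then $T_K=(1+o(1))\,G^*BV_{[K]}$. The same representation of $V_{[K]}$, together with Eq. (1.4), gives $V_{[K]}^*B^*BV_{[K]}\to1$ in probability. This proves (c). Hence

$$F_n\to F^a\quad\text{in distribution under }\mathbb P_p. \tag{2.8}$$

#### 2.2.2. The number of eigenvalues near the origin

Let $N_n(R)$ be the number of eigenvalues of $n\mathcal W(\mu)$ of modulus at most $R$. We abbreviate $F_n(\zeta;\mu,-\mu)$ to $F_n(\zeta)$.

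**Proposition 2.** *For fixed $\mu$ and $R$, every absolute moment of $\log|F_n(0)|$ and of $N_n(R)$ is bounded uniformly in $n$.*

*Proof.*—*Step 1.*—Fix $K\le n$ and write $(\xi_1,\dots,\xi_K)=\rho\,(\theta_1,\dots,\theta_K)$ with $\theta_K=1$. Condition on $\theta$ and on $\xi_{K+1},\dots,\xi_n$.

Since $Q(x^2)$ is even and convex, $Q$ is nondecreasing on $[0,\infty)$. By Eq. (1.5), the conditional density $\varphi$ of $\log\rho$ is therefore $\rho^d$ times a nonincreasing function, where $d=\beta K(K-1)+2cK$. Thus $\varphi(v')\ge\varphi(v)e^{-d(v-v')}$ for $v'<v$. Integrating over $v'$ gives

$$\varphi\le d\le CK^2. \tag{2.9}$$

*Step 2.*—The case $K=1$ of Eq. (2.9) shows that $\xi_1^\infty$ has no atoms. Hence the variance of $\xi_1$ is bounded below.

The joint density of the ordered $\xi_k$ is log-concave, because $2c\ge1$. So the density of $\xi_1$ is log-concave as well. A log-concave density on the line is bounded by its inverse standard deviation, whence $\mathbb P_p(\xi_1\le\epsilon)\le C\epsilon$.

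By Lemma 2(a), the index $K_0$ in Eq. (2.7) has exponential tails. Since

$$\log\Psi\le C(K_0+1)\log(K_0+2+\xi_1^{-2}),$$

all moments of $\log\Psi$ are bounded. By Eqs. (2.4) and (2.5), so are all moments of $\log^+\sup_{|\zeta|\le2R}|F_n(\zeta)|$.

*Step 3.*—Let $F_{(K)}$ be the analogue of $F_n(0)$ obtained by deleting the rows and columns $1,\dots,K$ of $\Xi$ and $T$. Apply Eqs. (2.4), (2.5) and (2.7) to this smaller matrix, truncated to no modes at all. On the event $\tau_K\le C/K$ with $K$ large, the conditional $L^q$ norm of $F_{(K)}-1$ is then at most $C_qK^{-1/2}$. With Lemma 2(a), this gives

$$\mathbb P_p(|F_{(K)}|<1/2)\le C_DK^{-D}\quad\text{for every }D.$$

Now $F_n(0)$ is a polynomial in $\xi_1^{-1},\dots,\xi_K^{-1}$, of degree at most two in each variable, with constant term $F_{(K)}$. When $F_{(K)}\ne0$ we may therefore write

$$F_n(0)=F_{(K)}\prod_{i=1}^{2K}(1-\rho_i/\rho),$$

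where the complex numbers $\rho_i$ depend only on $T$, $\theta$ and $\xi_{K+1},\dots,\xi_n$.

A factor can be smaller than $e^{-K}$ in modulus only if $\log\rho$ lies within $2e^{-K}$ of $\log|\rho_i|$. Since $T$ is independent of $\xi$, Eq. (2.9) yields

$$\mathbb P_p\big(|F_n(0)|<\tfrac12e^{-2K^2}\big)\le C_DK^{-D}+CK^3e^{-K}.$$

For $K>n$ the same bound follows by scaling all $n$ modes, with $F_{(n)}=1$. Together with Step 2, this bounds the moments of $\log|F_n(0)|$.

*Step 4.*—Jensen's formula gives

$$N_n(R)\log2\le\log\sup_{|\zeta|\le2R}|F_n(\zeta)|-\log|F_n(0)|,$$

which bounds the moments of $N_n(R)$. ∎

Proposition 2 and Eq. (2.8) show that $F^a(0;\mu,-\mu)\ne0$ almost surely. By Hurwitz's theorem, convergence in distribution of any sequence of entire functions to $F^a$ therefore implies the joint convergence of the functions and of their zero processes. This proves Theorem 1 for type II.

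#### 2.2.3. Dynamical quarks

The ratio on the left of Eq. (1.8) equals

$$\mathbb E_p\Big[\sum\nolimits^{\ne}\phi(\zeta_{i_1},\dots,\zeta_{i_k})\prod_{f=1}^pF_n(-\hat m_f^2;\mu_f,-\mu_f)\Big]. \tag{2.10}$$

We have just seen that the integrand converges in distribution. It remains to prove that it is uniformly integrable. The sum over eigenvalues is bounded in every $L^q$ by Proposition 2, which settles the case $p=0$.

For $p\ge1$ put $u=p+\frac14$. Use Eq. (2.5), then Eq. (2.4) with $q=2u$, then Jensen's inequality in Eq. (2.6), and finally Lemma 2(b). On any fixed polydisc,

$$\begin{aligned}\mathbb E_p\sup|F_n|^u\le C\,\mathbb E_p[\Omega]_\lambda^{2u}&\le C\int_0^\infty e^{-t}\,\mathbb E_p\prod_k(1+\lambda t\,\xi_k^{-2})^u\,dt\\&\le C\int_0^\infty e^{-t+C\sqrt{\lambda t}}\,dt<\infty.\end{aligned}$$

The product of $p$ determinants in Eq. (2.10) is thus bounded in $L^{u/p}$, and $u/p>1$. Hölder's inequality gives uniform integrability. Theorem 2 is proved.

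#### 2.2.4. The explicit kernel

Take $\beta=2$, with $W$ and $\sqrt n\,B$ standard Gaussian. Put $v=1+\mu^2/n$ and $\tau=(1-\mu^2/n)/v$. By Osborn (2004), and Akemann and Bender (2010), the eigenvalues of $\mathcal W(\mu)/v$ are determinantal with kernel

$$\frac{2\sqrt{\varpi(w)\varpi(w')}}{\pi(1-\tau^2)}\sum_{k=0}^{n-1}\frac{\tau^{2k}\,k!}{(k+\nu)!}\,L_k^\nu(w/\tau)\,L_k^\nu(\bar w'/\tau),$$

where

$$\varpi(w)=|w|^\nu K_\nu\Big(\frac{2|w|}{1-\tau^2}\Big)\exp\Big(\frac{2\tau\operatorname{Re}w}{1-\tau^2}\Big).$$

Set $w=\zeta/(nv)$ and $k=tn$. Then $n(1-\tau^2)\to4\mu^2$ and $\tau^{2k}\to e^{-4\mu^2t}$. Moreover, $k^{-\nu}L_k^\nu(z/k)\to z^{-\nu/2}J_\nu(2\sqrt z)$ locally uniformly. The sum becomes a Riemann sum, and the rescaled kernel converges to Eq. (1.9), up to phases that cancel in determinants. Since this model has the limit $F^\nu$, the Corollary follows from Theorem 1.

### 2.3. Ensembles with independent entries (Type I)

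We now verify the hypotheses of Proposition 1 for type I. The only symmetry available is under permutations of rows and columns. Write $\mathbf 1$ for a vector of ones and $\mathbf e=\mathbf 1/\sqrt n\in\mathbb F^n$.

#### 2.3.1. Singular values and left singular vectors

**Proposition 3.** *A matrix of type I satisfies (H), with $\xi^\infty$ the Bessel sequence of index $\nu$. For each $K$, the empirical measure of the rows of $\sqrt n\,U_{[K]}$ converges in probability to the standard Gaussian measure on $\mathbb F^K$, in the quadratic Wasserstein distance.*

*Proof.*—Fix $s\ge6$. Let $W''$ consist of the first $s$ rows of $W$, and $W'$ of the remaining rows.

*Step 1.*—Let $d_i$ be the distance from row $i$ of $W'$ to the span of its other rows. Lemma 3 of Appendix C provides an $s$-dimensional subspace $E_i$ of the kernel of those other rows, independent of row $i$. Outside an event of probability $O(n^{-2})$, it satisfies the hypothesis of Lemma 4 with $\eta=n^{-1/3}$.

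Let $\hat d_i\le d_i$ be the length of the projection of the conjugated row $i$ onto $E_i$. Let $\mathcal G_i$ be the event that $E_i$ satisfies this hypothesis and that $\hat d_i\ge C_1n^{-1/3}$. Lemma 4 gives

$$\mathbb P(\mathcal G_i^c)=O(n^{-2}),\qquad\mathbb E[\hat d_i^{-4};\mathcal G_i]\le C_s.$$

It also shows that $\hat d_i$ converges in law to the length of a standard Gaussian vector in $\mathbb F^s$. The inverse square of that length has mean at most $1/(s-2)$.

The event $\mathcal G=\bigcap_i\mathcal G_i$ depends only on $W'$ and has probability tending to one. On it, $H'=(W'W'^*)^{-1}$ exists and $H'_{ii}=d_i^{-2}$. Hence

$$\limsup_n\mathbb E\Big[\frac1n\operatorname{tr}H';\mathcal G\Big]\le\frac1{s-2},\qquad\mathbb E[(H'_{ii})^2;\mathcal G]\le C_s. \tag{2.11}$$

*Step 2.*—Let $M$ be the $s\times(s+\nu)$ matrix of the restriction of $W''$ to $\ker W'$, in an orthonormal basis. By Lemmas 3 and 4, $M$ converges in law to a standard Gaussian matrix. In particular, $W$ has rank $n$ with probability tending to one. Block inversion gives

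$$H:=(WW^*)^{-1}=(0\oplus H')+L(MM^*)^{-1}L^*,\qquad L=\begin{pmatrix}1_s\\-H'W'W''^*\end{pmatrix}. \tag{2.12}$$

We draw three conclusions.

* The $s\times s$ corner of $H$ is $(MM^*)^{-1}$. Its limiting law does not depend on $\chi$.
* The last term of Eq. (2.12) has rank $s$, so $\tau_s\le\frac1n\operatorname{tr}H'$. By Eq. (2.11), the tail condition in (H) holds.
* For $i>s$, row $i$ of $L$ has squared length $H'_{ii}|W''f_i|^2$, where $f_i$ is a unit vector depending only on $W'$.

The variables $|W''f|^2$ are uniformly integrable over unit vectors $f$, as noted in the proof of Lemma 3. So the variables $H'_{ii}(1+|W''f_i|^2)1_{\mathcal G}$ are uniformly integrable too. Since $\|(MM^*)^{-1}\|$ is tight, Eq. (2.12) yields

$$\lim_{A\to\infty}\limsup_n\mathbb P\Big(\frac1n\sum_iH_{ii}\,1_{\{H_{ii}>A\}}>\epsilon\Big)=0. \tag{2.13}$$

In particular, $\frac1n\operatorname{tr}H$ is tight.

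*Step 3.*—Define vectors $\psi_i=(\sqrt n\,U_{ik}/\xi_k)_{k\ge1}\in\ell^2$, padded with zeros. Their Gram matrix is $H$. Their empirical measure $\pi_n$ has second-moment operator $\operatorname{diag}(\xi_k^{-2})$.

By Eq. (2.13) and the tail condition, the random measures $\pi_n$ are tight in the quadratic Wasserstein space over $\ell^2$. Let $\pi$ be a subsequential limit in distribution. Its second-moment operator is diagonal, with nonincreasing entries $\kappa_k$.

Draw an infinite sample from $\pi$, independent given $\pi$, and form its Gram array. By exchangeability of the rows of $W$, each finite corner of this array has the limiting law of the corresponding corner of $H$. The law of the array is therefore independent of $\chi$.

As in the Gromov–Vershik reconstruction of a metric measure space from a sample (Vershik 2004), the law of large numbers expresses the following as almost sure functions of the array:

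* the power sums $\sum_k\kappa_k^j$, which are averages of cyclic products of its entries;
* the integrals $\int e^{i\operatorname{Re}\langle\psi,h\rangle}d\pi(\psi)$ and $\int|\langle\psi,h\rangle|^2d\pi(\psi)$, where $h$ is a finite rational combination of sample points.

Such vectors $h$ are dense in the closed span of the support of $\pi$. Hence the array determines both the sequence $(\kappa_k)$ and whether $\pi$ is a centred Gaussian measure, circularly symmetric if $\beta=2$.

For Gaussian $\chi$, the matrix $U$ is Haar distributed and independent of $\xi$. In that case $\pi$ is such a Gaussian measure, and $(\kappa_k^{-1/2})$ is the Bessel sequence of index $\nu$. The same is therefore true for every $\chi$ and every subsequence. Both assertions follow, because $\sqrt n\,U_{ik}=\xi_k\psi_i(k)$. ∎

#### 2.3.2. Right singular vectors

Let $W^+=W^*H$, and let $v_l$ be the columns of $V$. Column $i$ of $W^+$ lies in the kernel of the matrix obtained by deleting row $i$ of $W$.

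Take at most $2m+2$ deterministic vectors $f\in\mathbb F^m$ of bounded length. Lemma 3 with $\epsilon=1/8$, and a union bound, give $|f^*W^+|^2\le Cn^{-3/4}\operatorname{tr}H$ for all of them, with probability tending to one. Lemma 3 also controls the projection of $f$ onto $\ker W$. Since $\frac1n\operatorname{tr}H$ is tight, we obtain, uniformly in $f$,

$$\sum_{l\in Z}|f^*v_l|^2+\sum_{k=1}^n|f^*v_k|^2\xi_k^{-2}=O_{\mathbb P}(n^{-3/4}). \tag{2.14}$$

Split $B=B^\circ+\mathbf e\mathbf e^*B$, so that $\mathbf e^*B^\circ=0$. Then $O=T+\Xi xy^*$, with

$$T=\sqrt n\,U^*B^\circ V,\qquad x=V^*W^+\mathbf e,\qquad y=V^*B^*\mathbf e.$$

We first check condition (b). Let $W_0$ consist of the first $n$ columns of $W$. Then $|x|^2=\mathbf e^*H\mathbf e\le\mathbf e^*(W_0W_0^*)^{-1}\mathbf e$. Applying Eq. (2.14) to the square matrix $W_0^*$ gives $|x|^2=O_{\mathbb P}(n^{1/4})$.

Next, the vector $(W^+\mathbf e,-n^{-1/2})$ lies in the kernel of the augmented matrix $[W,\mathbf 1]$. Lemma 3, tested against $(B^*\mathbf e,0)$, gives

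$$|y^*x|^2\le Cn^{-3/4}(|x|^2+1)$$

with probability tending to one. Together with Eq. (2.14) for $f=B^*\mathbf e$, this shows that $\delta=O_{\mathbb P}(n^{-1/2})$. Thus (b) holds.

We shall also need that, for $\Gamma=B^{\circ*}B^\circ$,

$$V_{[K]}^*\,\Gamma\,V_{[K]}\to1\quad\text{in probability}. \tag{2.15}$$

Let $v$ and $v'$ be columns of $V_{[K]}$. By Eq. (2.14), their largest coordinate $\eta$ and their overlaps with $\mathbf 1/\sqrt m$ tend to zero in probability. By column symmetry, we may replace them with $Pv$ and $Pv'$, where $P$ is an independent uniform permutation matrix. Put $S(P)=v^*P^*\Gamma Pv'$.

The average of $P^*\Gamma P$ has the form $\alpha+\alpha'\mathbf 1\mathbf 1^*/m$, with $\alpha'$ bounded and $m\alpha+\alpha'=\operatorname{tr}\Gamma$. By Eq. (1.4), the mean of $S$ is $v^*v'+o(1)$.

Transposing coordinates $i$ and $j$ changes $S$ by at most

$$C\eta\sum_{l\in\{i,j\}}\big(|(\Gamma Pv)_l|+|(\Gamma Pv')_l|+|(Pv)_l|\big).$$

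The squares of these changes, summed over $i<j$, total at most $C\eta^2m$. The spectral gap for random transpositions (Diaconis and Shahshahani 1981) bounds $\operatorname{Var}S$ by $1/(2m)$ times the mean of that total. Hence $\operatorname{Var}S\le C\eta^2$, and Eq. (2.15) follows.

#### 2.3.3. The perturbation in the singular basis

Replace $(W,U)$ by $(PW,PU)$, where $P$ is now an independent uniform $n\times n$ permutation matrix. This preserves the joint law and leaves $\xi$, $V$, $x$ and $y$ unchanged. The matrix $T$ becomes $\sqrt n\,U^*P^*B^\circ V$. Condition (a) follows from Lemma 1(c), by conditioning on everything except $P$.

For condition (c), let $G$ be an independent $n\times K$ standard Gaussian matrix. By Proposition 3, the empirical measures of the rows of $G$ and of $\sqrt n\,U_{[K]}$ are close in the quadratic Wasserstein distance. So there is a permutation matrix $P_0$, depending on $U$ and $G$, such that

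$$\Delta=\sqrt n\,U_{[K]}-P_0G\quad\text{satisfies}\quad|\Delta|^2/n\to0$$

in probability. Then

$$T_K=(PP_0G)^*B^\circ V_{[K]}+(P\Delta)^*B^\circ V_{[K]}.$$

The columns of $B^\circ V_{[K]}$ are orthogonal to $\mathbf e$. Averaged over $P$, the squared norm of the second term is therefore at most $|\Delta|^2|B^\circ V_{[K]}|^2/(n-1)$, which tends to zero.

Since $P$ is uniform, $PP_0G$ is a standard Gaussian matrix independent of $\xi$ and $V$. Given these, the first term has independent Gaussian rows, whose covariance tends to the identity by Eq. (2.15). This proves (c).

Proposition 1 now gives $F_n\to F^\nu$. The convergence of the eigenvalues follows as at the end of Section 2.2.2, and the proof of Theorem 1 is complete.

## 3. Conclusions

At weak non-Hermiticity, the spectrum of $(W+\mu B)(W-\mu B)^*$ near the origin is determined by the hard edge of $W$ and by the single number $\lim\frac1n\operatorname{tr}BB^*$. We have proved this for independent entries of finite variance and for invariant ensembles [Theorem 1]. For the latter we have also proved the universality of all correlation functions with dynamical quarks [Eq. (1.8)]. The exact formulae for Osborn's model therefore hold for Stephanov's model as well.

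Three cases are not covered: quaternion entries, dynamical quarks for ensembles of type I, and macroscopic chemical potentials $\mu\sim\sqrt n$. In the last case we expect the law (1.1) whenever the origin lies inside the limiting spectrum, but our estimates hold only for bounded $\mu$.

## Appendices

### A. Minors of randomly rotated matrices

**Lemma 1.** *Let $A$ be a deterministic $n\times m$ matrix, with $n\ge2$, and let $q\ge2$.*

*(a) A standard Gaussian matrix is $(q,C_q)$-generic.*

*(b) If $U$ is Haar orthogonal or unitary, then $\sqrt n\,UA$ is $(q,C_q(1+\|A\|))$-generic.*

*(c) If $P$ is a uniform permutation matrix, $U$ is a deterministic unitary matrix and $\mathbf e^*A=0$, then $\sqrt n\,UPA$ is $(2,C(1+\|A\|))$-generic.*

*Proof.*—(a) Distinct $j\times j$ minors of a Gaussian matrix are orthogonal in $L^2$ and have mean square $j!$. For Gaussian polynomials of degree $j$, the $L^q$ norm is at most $C_q^j$ times the $L^2$ norm (Janson 1997, Theorem 5.10).

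(b) The sum in Eq. (2.3) equals $n^{j/2}\operatorname{tr}(\Lambda^jU\cdot Y)$, where $|Y|\le\|A\|^j|h|$. Following the comparison method of Marcus and Pisier (1981), write an $n\times n$ Gaussian matrix in polar form as $G=US$. Here $U$ is Haar distributed and independent of $S\ge0$.

The matrix $\mathbb E\Lambda^jS$ commutes with the action of all signed permutations, so it is a scalar $c_j$. Maclaurin's and Jensen's inequalities give

$$c_j\ge\mathbb E|\det G|^{j/n}\ge\exp\Big(\frac jn\,\mathbb E\log|\det G|\Big)\ge(\sqrt n/C)^j.$$

Since $\Lambda^jU=c_j^{-1}\,\mathbb E[\Lambda^jG\mid U]$, the claim follows from (a) by conditional Jensen.

(c) The sum now equals $n^{j/2}\operatorname{tr}(\Lambda^jP\cdot Y)$, where $|Y|\le\|A\|^j|h|$ and the range of $Y$ lies in $\Lambda^j(\mathbf e^\perp)$. For $j=n$ it vanishes.

For $j<n$, the space $\Lambda^j(\mathbf e^\perp)$ is an irreducible representation of the symmetric group (Fulton and Harris 1991, Proposition 3.12). By Schur orthogonality, the mean square of the sum is at most

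$$n^j\,|Y|^2\Big/\binom{n-1}j\le(2e)^j\,j!\,\|A\|^{2j}\,|h|^2.\qquad∎$$

### B. Exponential moments near the hard edge

**Lemma 2.** *Let $(z_k)$ have the density (1.5).*

*(a) For $t\ge1$,*

$$\mathbb E_p\prod_k\frac{z_k+t}{z_k+1}\le e^{C\sqrt t}.$$

*Consequently, $\mathbb P_p(\tau_K>C/K)\le Ce^{-K/C}$ for $K\geq1$.*

*(b) If $p\ge1$ and $u=p+\frac14$, then $\mathbb E_p\prod_k(1+t/z_k)^u\le e^{C\sqrt t}$ for $t\ge0$.*

*Proof.*—Take $(u,t_0)=(1,1)$ in case (a), and $(u,t_0)=(p+\frac14,0)$ in case (b). In case (b), note that $c>u>1$. For $t>t_0$ put

$$\mathcal Z(t)=\mathbb E_p\prod_k\Big(\frac{z_k+t}{z_k+t_0}\Big)^u,$$

and let $\langle\cdot\rangle$ denote the average reweighted by this product. Write $S_j=\sum_k(z_k+t)^{-j}$. Then $\mathcal Z(t_0)=1$ and $(\log\mathcal Z)'=u\langle S_1\rangle$. It suffices to show that $\langle S_1\rangle\le Ct^{-1/2}$.

We integrate by parts against two vector fields. Both vanish at zero, so there are no boundary terms.

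The field $z$ gives $\langle\sum_kx_kQ'(x_k)\rangle\le Cn$, where $x_k=z_k/n^2$. Since $|Q'(x)|\le C+xQ'(x)$ on $[0,\infty)$, we obtain $\langle\sum_k|Q'(x_k)|\rangle\le Cn$.

For the field $z/(z+t)$, use $z/(z+t_0)\le1$ to get

$$\Big\langle(c-u)S_1+(u-1)(S_1-tS_2)+\frac\beta2\,t\,(S_1^2-S_2)\Big\rangle\le\frac\beta{2n}\Big\langle\sum_k|Q'(x_k)|\Big\rangle\le C. \tag{B.1}$$

Note that $tS_2\le S_1$ and $S_2\le S_1^2$.

In case (b), all three terms on the left are nonnegative. Hence $\langle S_1\rangle\le C$, and then $t\langle S_1^2\rangle\le C$. In case (a), Eq. (B.1) gives $t\langle S_1\rangle^2\le C+C\langle S_1\rangle$, with $t\ge1$. In both cases $\langle S_1\rangle\le Ct^{-1/2}$, as required.

For the consequence in (a), let $t\ge4$. By Markov's inequality, with probability at least $1-e^{-\sqrt t}$,

$$\sum_k\log\frac{z_k+t}{z_k+1}\le C\sqrt t.$$

Each $z_k\le t/4$ contributes at least $\log2$ to this sum, and each $z_k>t/4$ contributes at least $t/(10z_k)$. On this event, $\tau_K\le C/\sqrt t$ whenever $K\ge C\sqrt t$. Choosing $\sqrt t$ to be a small multiple of $K$ proves the claim for large $K$. For bounded $K$ it holds after enlarging $C$. ∎

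### C. Kernels of matrices with independent entries

Here $W$ is of type I, and $\Pi_E$ is the orthogonal projection onto a subspace $E$.

**Lemma 3.** *Fix $s\ge0$, and let $W'$ consist of $n-s$ given rows of $W$. There is a subspace $E\subset\ker[W',\mathbf 1]$ of dimension $\nu+s+1$, depending only on $W'$, with the following property. For all $\epsilon,D>0$ and every deterministic unit vector $f\in\mathbb F^{m+1}$,*

$$\mathbb P\big(|\Pi_Ef|>n^{-1/2+\epsilon}\big)\le Cn^{-D},$$

*where $C$ does not depend on $f$.*

The intersection $E\cap\mathbb F^m$ lies in $\ker W'$ and has dimension at least $\nu+s$. If $W'$ has full rank, then $E$ is the whole kernel of $[W',\mathbf 1]$, and $E\cap\mathbb F^m=\ker W'$.

*Proof.*—Let $w$ be a conjugated row of $[W',\mathbf 1]$, so that $\mathbb Eww^*=1$. Split $\chi$ into a bounded centred part and a part of small variance. Applying a fourth-moment bound to the first part and a second-moment bound to the other gives two facts:

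* the variables $|w^*h|^2$ are uniformly integrable over unit vectors $h$;
* $|\Pi w|^2/j\to1$ in probability as $j\to\infty$, uniformly over projections $\Pi$ of rank $j$.

Start from $\mathbb F^{m+1}$ and expose the rows one at a time. At each step, intersect the current subspace $E'$ with $w^\perp$. If this does not lower the dimension, pass instead to a hyperplane of $E'$ chosen by a fixed rule. Let $E$ be the final subspace.

Consider a step with $\dim E'=j$, and let $h$ be the unit vector along $\Pi_{E'}f$. This step multiplies $|\Pi_{E'}f|^2$ by at most $1-\vartheta$, where

$$\vartheta=\frac{|w^*h|^2}{|\Pi_{E'}w|^2}\qquad(\text{with }0/0=0).$$

By the two facts above, there is a constant $A$ such that $\mathbb E\min(j\vartheta,A)\ge1-\epsilon/2$ for all large $j$, conditionally on the earlier rows. For any fixed integer $q$ and all sufficiently large $j$, it follows that

$$\mathbb E(1-\vartheta)^q\le1-\frac{q(1-\epsilon/2)}j+\frac{q^2A^2}{j^2}\le1-\frac{q(1-\epsilon)}j.$$

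The remaining steps are bounded in number and cannot increase the projection. Multiplying over $j$ gives $\mathbb E|\Pi_Ef|^{2q}\le Cn^{-q(1-\epsilon)}$. Markov's inequality with $q\ge D/\epsilon$ completes the proof. ∎

**Lemma 4.** *Let $w$ be a conjugated row of $W$. Let $E\subset\mathbb F^m$ be a deterministic subspace of fixed dimension $j$, such that every coordinate vector has a projection onto $E$ of length at most $\eta$. There is a constant $C_1$, depending only on $\chi$, such that*

$$\mathbb P(|\Pi_Ew|\le t)\le C_j\,t^{\beta j}\qquad\text{for }t\ge C_1\eta.$$

*As $\eta\to0$, the coordinates of $\Pi_Ew$ in an orthonormal basis of $E$ converge in law to a standard Gaussian vector.*

*Proof.*—The second assertion is Lindeberg's central limit theorem.

For the first, the concentration inequality of Esseen (1966), in real dimension $\beta j$, bounds the probability by

$$C_j\,t^{\beta j}\int_{\theta\in E,\ |\theta|\le1/t}\big|\mathbb Ee^{i\operatorname{Re}\theta^*w}\big|\,d\theta.$$

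In this domain, every coordinate of $\theta$ has modulus at most $\eta/t\le1/C_1$. The covariance of $\chi$ is nondegenerate, so for $C_1$ large the integrand is at most $e^{-|\theta|^2/C}$. The integral is therefore bounded. ∎

## References

Akemann G 2007 Matrix models and QCD with chemical potential *Int. J. Mod. Phys.* A **22** 1077

Akemann G and Bender M 2010 Interpolation between Airy and Poisson statistics for unitary chiral non-Hermitian random matrix ensembles *J. Math. Phys.* **51** 103524

Akemann G, Cikovic M and Venker M 2018 Universality at weak and strong non-Hermiticity beyond the elliptic Ginibre ensemble *Commun. Math. Phys.* **362** 1111

Akemann G, Damgaard P H, Magnea U and Nishigaki S 1997 Universality of random matrices in the microscopic limit and the Dirac operator spectrum *Nucl. Phys.* B **487** 721

Akemann G, Kanazawa T, Phillips M J and Wettig T 2011 Random matrix theory of unquenched two-colour QCD with nonzero chemical potential *J. High Energy Phys.* JHEP03(2011)066

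Akemann G, Osborn J C, Splittorff K and Verbaarschot J J M 2005 Unquenched QCD Dirac operator spectra at nonzero baryon chemical potential *Nucl. Phys.* B **712** 287

Akemann G, Phillips M J and Sommers H-J 2010 The chiral Gaussian two-matrix ensemble of real asymmetric matrices *J. Phys. A: Math. Theor.* **43** 085211

Basile F and Akemann G 2007 Equivalence of QCD in the $\epsilon$-regime and chiral random matrix theory with or without chemical potential *J. High Energy Phys.* JHEP12(2007)043

Bordenave C, Chafaï D and García-Zelada D 2022 Convergence of the spectral radius of a random matrix through its characteristic polynomial *Probab. Theory Relat. Fields* **182** 1163

Diaconis P and Shahshahani M 1981 Generating a random permutation with random transpositions *Z. Wahrsch. verw. Gebiete* **57** 159

Esseen C G 1966 On the Kolmogorov–Rogozin inequality for the concentration function *Z. Wahrsch. verw. Gebiete* **5** 210

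Fulton W and Harris J 1991 *Representation Theory: A First Course* (New York: Springer)

Fyodorov Y V, Khoruzhenko B A and Sommers H-J 1997 Almost Hermitian random matrices: Crossover from Wigner–Dyson to Ginibre eigenvalue statistics *Phys. Rev. Lett.* **79** 557

Janson S 1997 *Gaussian Hilbert Spaces* (Cambridge: Cambridge University Press)

Kanzieper E and Singh N 2010 Non-Hermitean Wishart random matrices (I) *J. Math. Phys.* **51** 103510

Kopel P, O'Rourke S and Vu V 2020 Random matrix products: Universality and least singular values *Ann. Probab.* **48** 1372

Kuijlaars A B J and Vanlessen M 2003 Universality for eigenvalue correlations at the origin of the spectrum *Commun. Math. Phys.* **243** 163

Marcus M B and Pisier G 1981 *Random Fourier Series with Applications to Harmonic Analysis* (Princeton: Princeton University Press)

Osborn J C 2004 Universal results from an alternate random-matrix model for QCD with a baryon chemical potential *Phys. Rev. Lett.* **93** 222001

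Osborn J C, Splittorff K and Verbaarschot J J M 2005 Chiral symmetry breaking and the Dirac spectrum at nonzero chemical potential *Phys. Rev. Lett.* **94** 202001

Osman M 2023 Universality for weakly non-Hermitian matrices: Bulk limit, arXiv:2310.15001

Ramírez J A and Rider B 2009 Diffusion at the random matrix hard edge *Commun. Math. Phys.* **288** 887

Rider B and Waters P 2019 Universality of the stochastic Bessel operator *Probab. Theory Relat. Fields* **175** 97

Shuryak E V and Verbaarschot J J M 1993 Random matrix theory and spectral sum rules for the Dirac operator in QCD *Nucl. Phys.* A **560** 306

Splittorff K and Verbaarschot J J M 2004 Factorization of correlation functions and the replica limit of the Toda lattice equation *Nucl. Phys.* B **683** 467

Stephanov M A 1996 Random matrix model of QCD at finite density and the nature of the quenched limit *Phys. Rev. Lett.* **76** 4472

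Tao T and Vu V 2010 Random matrices: The distribution of the smallest singular values *Geom. Funct. Anal.* **20** 260

Vershik A M 2004 Random metric spaces and universality *Russian Math. Surveys* **59** 259
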